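\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\arccot}{\operatorname{arccot}}

\title[The boundary case of the LYZ equation]
{A short proof of divisorial rigidity and regularity in the boundary case of the supercritical LYZ equation}
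\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Yau, Zhang and Zhang showed that a supercritical LYZ equation with a smooth semisubsolution has a bounded solution which is smooth outside finitely many destabilizing divisors, and that the intersection form of these divisors is negative definite. We give a short proof of these results and of their estimate on the modified nef cone. We linearize the subsolution condition along the hyperplanes where it degenerates, and solve the resulting linear inequality by the Hahn--Banach theorem. This gives negative definiteness and a logarithmic subsolution at the same time. One second order estimate then yields both boundedness and regularity.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected K\"ahler manifold $(M,\omega)$ of dimension $n\geq2$, a smooth closed real $(1,1)$-form $\chi$, and an angle $\theta\in(0,\pi)$. If a real $(1,1)$-form $\eta$ has eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ relative to $\omega$, put $\theta_i=\arccot\lambda_i\in(0,\pi)$ and
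\begin{gather*}
 Q(\eta)=\theta_1+\dots+\theta_n,\qquad P(\eta)=\theta_2+\dots+\theta_n,\\
 G_p(\eta)=\Rea(\eta+\ii\omega)^p-\cot\theta\,\Ima(\eta+\ii\omega)^p .
\end{gather*}
The supercritical Leung--Yau--Zaslow (LYZ), or deformed Hermitian--Yang--Mills, equation is
\begin{equation}\label{eq:LYZ}
 Q(\chi+\ddb u)=\theta .
\end{equation}
It is a branch of the equation $G_n(\chi+\ddb u)=0$, so it requires
\begin{equation}\label{eq:compat}
 \int_MG_n(\chi)=0 .
\end{equation}
We call $\eta$ a \emph{subsolution} if $P(\eta)<\theta$ on $M$, and a \emph{semisubsolution} if $P(\eta)\leq\theta$ on $M$.

The equation comes from mirror symmetry \cite{LYZ,MMMS}, and Jacob--Yau \cite{JY} began its study on K\"ahler manifolds. By work of Collins--Jacob--Yau \cite{CJY}, completed by Lin \cite{Lin}, it has a smooth solution when \eqref{eq:compat} holds and $[\chi]$ contains a subsolution. Chen \cite{Chen} and Chu--Lee--Takahashi \cite{CLT} expressed this condition by intersection numbers. We consider classes for which the numerical inequalities may become equalities.

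\begin{definition}
The triple $(\chi,\omega,\theta)$ is \emph{semistable} if $\int_VG_k(\chi)\wedge\beta^{p-k}\geq0$ whenever $\beta$ is a K\"ahler class, $V\subseteq M$ is an irreducible subvariety of dimension $p$, and $1\leq k\leq p$.
\end{definition}

\begin{definition}
A prime divisor $D$ is \emph{destabilizing} if $\int_DG_{n-1}(\chi)=0$.
\end{definition}

The next four statements are the results of Fu--Yau--Zhang--Zhang \cite{FYZZ}, with the same numbering. Our purpose is to give a simpler proof of them. The first needs only a numerical hypothesis.

\begin{theorem}\label{thm:mn}
If $(\chi,\omega,\theta)$ is semistable, there is $c>0$ such that
\begin{equation}\label{eq:mn}
 \int_MG_{n-1}(\chi)\wedge\beta\geq c\int_M\omega^{n-1}\wedge\beta
\end{equation}
for all modified nef classes $\beta$. The prime divisors $D$ with $\int_DG_{n-1}(\chi)<c\int_D\omega^{n-1}$ form an exceptional family, whose cardinality is at most the Picard number of $M$.
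\end{theorem}

In the other three statements we assume
\begin{equation}\label{eq:semi}
 P(\chi)\leq\theta\ \text{ on }M,\qquad \int_MG_n(\chi)=0 .
\end{equation}

\begin{theorem}\label{thm:neg}
Under \eqref{eq:semi}, there are finitely many destabilizing prime divisors $D_1,\dots,D_N$, and the form $q(\alpha,\beta)=\int_MG_{n-2}(\chi)\wedge\alpha\wedge\beta$ is negative definite on the real span of their classes $\{D_i\}$.
\end{theorem}

Write $Z=D_1\cup\dots\cup D_N$. We allow $N=0$ throughout.

\begin{proposition}\label{prop:log}
Under \eqref{eq:semi}, there are $a_1,\dots,a_N\in\mathbb Q_{>0}$, a smooth subsolution $\widehat\chi\in[\chi]-\sum a_i\{D_i\}$ with $\max_MQ(\widehat\chi)<\pi$, and a quasi-plurisubharmonic function $\rho\in C^\infty(M\setminus Z)$ with logarithmic poles along $Z$, such that
\[
 \chi+\ddb\rho=\widehat\chi+\sum_ia_i[D_i].
\]
\end{proposition}

These lead to the main theorem.

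\begin{theorem}\label{thm:main}
Under \eqref{eq:semi}, there is a quasi-plurisubharmonic $u\in L^\infty(M)\cap C^\infty(M\setminus Z)$ with $\sup_Mu=0$ and $\chi+\ddb u\geq\cot\theta\,\omega$, which satisfies \eqref{eq:LYZ} on $M\setminus Z$ and satisfies $G_n(\chi+\ddb u)=0$ on $M$ in the sense of Bedford--Taylor.
\end{theorem}

In \cite{FYZZ}, Theorem~\ref{thm:neg} is deduced from a cubic identity and from the equality case of a Hodge inequality on resolutions of the $D_i$. Proposition~\ref{prop:log} then requires an extension of the mass concentration and gluing arguments of \cite{Chen,CLT}. Boundedness comes from the ABP estimate and a second barrier. For related work on the $J$-equation, see Liu \cite{Liu}, Fu--Zhang \cite{FZ} and Fang--Ma \cite{FM}. Murakami \cite{Mur} constructed weak solutions without a smooth semisubsolution. In that generality, and for a large class of equations, Fu--Li--Zhang--Zhang \cite{FLZZ2} recently proved smoothness off the null locus and a bound relative to an envelope. They use Bergman kernel regularization, a theorem of Collins--Tosatti type, auxiliary Monge--Amp\`ere equations, and weighted gradient and Hessian estimates.

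Our proof exploits the smooth form $\chi$, so it does not apply in the generality of \cite{FLZZ2}. The subsolution condition for $\chi$ fails only on a compact set $\cN$ of tangent hyperplanes. Hence $\chi+s\gamma$ is a subsolution for small $s>0$ as soon as $\gamma$ satisfies a \emph{linear} inequality on $\cN$. The obstruction to finding such a $\gamma$ in a class $-\sum a_i\{D_i\}$ is a measure on $\cN$. For suitable $a_i$, this measure would have to charge an analytic set containing no destabilizing divisor, and the strong maximum principle forbids this. Theorem~\ref{thm:neg} and Proposition~\ref{prop:log} both follow at once from the existence of $\gamma$. Finally, we prove a second order estimate with weight $e^{B\rho-pu}$, and obtain the $L^\infty$ bound by letting $p\to\infty$.

The only nonlinear existence result used for Theorem~\ref{thm:main} is Lin's theorem in the smooth stable case, on which \cite{FYZZ} also relies. The other tools are Siu's theorem, the heat kernel expansion, and standard elliptic and pluripotential theory. No numerical criterion, Hodge inequality, resolution of singularities or gluing is needed. The theorems of Chen and Boucksom enter only in Theorem~\ref{thm:mn}, on which the other proofs do not depend.

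Section~\ref{sec:prelim} collects pointwise facts and quoted results. In Section~\ref{sec:estimate} we prove Theorem~\ref{thm:mn} and construct a current which is strictly inside the cone. Section~\ref{sec:linear} contains two linear lemmas, from which Section~\ref{sec:rigidity} derives Theorem~\ref{thm:neg} and Proposition~\ref{prop:log}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:uniform}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The supercritical cone}

The phase $Q(A)$ is defined for a real $(1,1)$-form $A$ on a Hermitian space of any dimension $m$. With $R(A)=\prod_i(1+\lambda_i^2)^{1/2}$, we have
\begin{equation}\label{eq:polar}
 G_m(A)=R(A)\,\frac{\sin(\theta-Q(A))}{\sin\theta}\,\omega^m .
\end{equation}
Put $F_i=(1+\lambda_i^2)^{-1}$. In a unitary frame diagonalizing $A$, the derivatives of $Q$ at $A$ in a direction $X$ are
\begin{equation}\label{eq:dQ}
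 Q'=-\sum_iF_iX_{i\bar i},\qquad
 Q''=\sum_{i,j}(\lambda_i+\lambda_j)F_iF_j|X_{i\bar j}|^2 .
\end{equation}
The following convexity is well known; see \cite{Yuan,CJY} and \cite[Lemma~5.6]{Chen}.

\begin{lemma}\label{lem:convex}
The set $\{Q<\pi\}$ is convex and $\cot Q$ is concave on it. If $Q(A)<\pi$, then
\begin{equation}\label{eq:cot}
 \sum_i\lambda_i|x_i|^2\geq\cot Q(A)\,\Bigl|\sum_ix_i\Bigr|^2\qquad(x\in\mathbb C^m).
\end{equation}
\end{lemma}

\begin{proof}
For $a,b>0$ with $a+b<\pi$, the form $\cot a\,|x|^2+\cot b\,|y|^2-\cot(a+b)|x+y|^2$ has positive diagonal entries and determinant $1$. Induction gives \eqref{eq:cot}. Since $\lambda_i+\lambda_j>0$ for $i\neq j$, it follows that $Q''\geq2\cot Q\,(Q')^2$, that is, $(\cot Q)''\leq0$. So on a segment in $\{Q<\pi\}$, the maximum of $Q$ is attained at an endpoint. The pairs joined by such a segment therefore form an open and closed subset of the connected set $\{Q<\pi\}^2$.
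\end{proof}

On $T_xM$, interlacing of eigenvalues gives $P(A)=\max_HQ(A|_H)$, where $H$ runs over the complex hyperplanes. Hence
\[
 \cC=\{A: P(A)\leq\theta\}
\]
is closed and convex in each fibre. It is invariant under unitary maps and under adding semipositive forms. For $A\in\cC$, put $\delta(A)=\theta-P(A)$. Put also $K=1+2|\cot\theta|$.

\begin{lemma}\label{lem:margin}
Let $A\in\cC$ and $\delta=\delta(A)$. Then $A\geq\cot\theta\,\omega$, $|Q(A)-\theta|\leq\theta$, $A-\frac\delta n\omega\in\cC$, and
\begin{align}
 G_{n-1}(A)&\geq\frac{\delta}{\theta}\,\omega^{n-1},\label{eq:margin1}\\
 G_n(A)+\omega^n&\leq\frac{\delta}{\sin\theta}\,(A+K\omega)^n.\label{eq:margin2}
\end{align}
\end{lemma}

\begin{proof}
The first three assertions hold because each $\theta_i\leq P(A)$ and $\arccot$ is $1$-Lipschitz. For \eqref{eq:margin1}, apply \eqref{eq:polar} on each hyperplane and use $\sin x\geq x\sin\theta/\theta$ on $[0,\theta]$. For \eqref{eq:margin2}, insert in \eqref{eq:polar} the inequality
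\[
 \sin(\theta-Q(A))=\sin(\delta-\theta_1)\leq\delta-\sin\theta_1,
\]
and use $R(A)\sin\theta_1\geq1$ and $R(A)\leq\prod_i(\lambda_i+K)$.
\end{proof}

\subsection{Existence results in the stable case}

In this subsection $\alpha$ is a smooth closed real $(1,1)$-form.

\begin{theorem}[Lin {\cite[Theorem~1.4]{Lin}}]\label{thm:Lin}
Suppose that $\alpha$ is a subsolution, and that $f>-1$ is a smooth function with $\int_Mf\omega^n=\int_MG_n(\alpha)$. Then some smooth subsolution $\eta\in[\alpha]$ satisfies $G_n(\eta)=f\omega^n$.
\end{theorem}

Lin states this for equations $\Phi(\lambda)=0$, where $\Phi$ is a symmetric multi-affine polynomial with leading term $\lambda_1\cdots\lambda_n$ and only the constant term of $\Phi$ varies on $M$. He requires a component $\Gamma$ of $\{\Phi>0\}$ which lies in a translate of the positive orthant and satisfies $\partial\Gamma\subset\Upsilon_1$. Here the cone of subsolutions $\Upsilon_1$ consists of the points all of whose $(n-1)$-subtuples lie in the projection of $\Gamma$ to $\R^{n-1}$.

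For $\Phi=G_n/\omega^n-f$, take $\Gamma=\{P<\theta,\ \Phi>0\}\subset(\cot\theta,\infty)^n$. By \eqref{eq:margin2}, $\Phi<0$ on $\{P=\theta\}$. By \eqref{eq:margin1}, $\Phi$ has positive slope in each variable on $\{P<\theta\}$. So $\Gamma$ is a component of $\{\Phi>0\}$, its projection is $\{Q<\theta\}$, and $\partial\Gamma\subset\{P<\theta\}=\Upsilon_1$, as required. The solution is a subsolution, since $P(\eta)\neq\theta$ everywhere and $\eta\geq\alpha$ at a minimum point of its potential. Compare \cite[Proposition~2.6]{FYZZ}.

\begin{theorem}[Chen {\cite[Proposition~5.2]{Chen}}]\label{thm:Chen}
Suppose there is $\varepsilon>0$ such that $\int_VG_p(\alpha+s\omega)\geq(n-p)\varepsilon\int_V\omega^p$ for all $s\geq0$ and all irreducible subvarieties $V\subseteq M$ of dimension $p\geq1$. Then $[\alpha]$ contains a smooth subsolution.
\end{theorem}

\subsection{Lelong numbers and exceptional families}

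Let $T\geq-C\omega$ be a closed $(1,1)$-current, with absolutely continuous part $T_{\rm ac}$ and Lelong numbers $\nu(T,x)$. By Siu's theorem \cite{Siu}, $E_c(T)=\{x:\nu(T,x)\geq c\}$ is a proper analytic subset for each $c>0$. Moreover, if $a$ is the generic Lelong number of $T$ along a prime divisor $D$, then $T-a[D]\geq-C\omega$.

We use two facts from Boucksom \cite[Propositions~2.3 and~3.11]{Bou}. First, the modified nef cone is the closure of the set of pushforwards of K\"ahler classes under modifications $\widetilde M\to M$. Second, call a family of prime divisors \emph{exceptional} if the convex cone spanned by their classes contains no nonzero modified nef class. Then the classes in a finite exceptional family are linearly independent.

\section{A quantitative estimate and the modified nef cone}\label{sec:estimate}

In this section we assume that, for every $0<t\leq1$,
\begin{equation}\label{eq:H}
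 [\chi+t\omega]\text{ contains a smooth subsolution},\qquad
 c_t:=\frac{\int_MG_n(\chi+t\omega)}{\int_M\omega^n}\geq0 .
\end{equation}
This holds under \eqref{eq:semi}: the form $\chi+t\omega$ is a subsolution, and $c_t$ is nondecreasing by \eqref{eq:margin1}. It also holds under semistability. Indeed, the binomial formula then gives $\int_VG_p(\chi+(t+s)\omega)\geq t^p\int_V\omega^p$, so Theorem~\ref{thm:Chen} applies.

Let $\cS_t$ be the convex set of smooth semisubsolutions in $[\chi+t\omega]$, and let $dV=\omega^n/\int_M\omega^n$. We adapt the right-hand side of the equation to a test function and apply the Cauchy--Schwarz inequality. This device is due to Chiose \cite{Chi} and Popovici \cite{Pop}, and a version of it appears in \cite[Section~3]{FYZZ}.

\begin{lemma}\label{lem:CS}
There is $c_0>0$ such that, for $0<t\leq1$ and $0\leq b\in L^1(M)$,
\[
 \sup_{\eta\in\cS_t}\int_M\delta(\eta)\,b\,dV\geq c_0\int_Mb\,dV .
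\]
\end{lemma}

\begin{proof}
We may assume $\int b\,dV=1$. Let $f>0$ be smooth with $\int f\,dV=1$. Theorem~\ref{thm:Lin} gives a subsolution $\eta\in\cS_t$ with $G_n(\eta)=(f-1+c_t)\omega^n$. By \eqref{eq:margin2},
\[
 \int_M\frac{f}{\delta(\eta)}\,dV
 \leq\frac{\int_M(\chi+(t+K)\omega)^n}{\sin\theta\int_M\omega^n}\leq\frac1{c_0},
\]
with $c_0$ independent of $f$ and $t$. Hence $\int\delta(\eta)b\,dV\geq c_0(\int\sqrt{fb}\,dV)^2$. Now let $f\to b$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mn}]
By continuity, we may take $\beta$ to be the pushforward of a K\"ahler form under a modification. This is a closed positive current with $L^1$ coefficients, so $\omega^{n-1}\wedge\beta=b\,dV$ with $0\leq b\in L^1$. For every $\eta\in\cS_t$, \eqref{eq:margin1} gives
\[
 \int_MG_{n-1}(\chi+t\omega)\wedge\beta=\int_MG_{n-1}(\eta)\wedge\beta\geq\frac1\theta\int_M\delta(\eta)\,b\,dV .
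\]
Take the supremum over $\eta$ and let $t\to0$. This proves \eqref{eq:mn} with $c=c_0/\theta$.

Any nontrivial nonnegative combination of the divisors in the statement violates \eqref{eq:mn}. So they form an exceptional family, and their classes are linearly independent.
\end{proof}

Call a closed real $(1,1)$-current $T$ \emph{admissible} if $T\geq-C\omega$ for some $C$ and $T_{\rm ac}\in\cC$ almost everywhere. Statements like the next one go back to \cite{DP,Chen}, and a more general version is \cite[Proposition~4.3]{FLZZ1}. It follows from Lemma~\ref{lem:CS} by duality, in the spirit of Lamari \cite{Lam}.

\begin{proposition}\label{prop:current}
For $\varepsilon=c_0/n$, the class $[\chi-\varepsilon\omega]$ contains an admissible current.
\end{proposition}

\begin{proof}
Let $\mathcal G_t$ be the set of $g\in L^1(M)$ such that $\eta-g\omega\in\cC$ almost everywhere for some $\eta\in\cS_t$. It is convex, it is stable under decreasing $g$, and it contains $\delta(\eta)/n$ for each $\eta\in\cS_t$. The constant $\varepsilon$ lies in its closure. Otherwise some $b\in L^\infty$ would satisfy $\sup_{g\in\mathcal G_t}\int gb\,dV<\varepsilon\int b\,dV$. Finiteness of the supremum forces $b\geq0$, and this contradicts Lemma~\ref{lem:CS}.

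Thus there are $\eta_j\in\cS_{1/j}$ and $g_j\to\varepsilon$ in $L^1$ with $\eta_j-g_j\omega\in\cC$ almost everywhere. Since $\eta_j\geq\cot\theta\,\omega$, the masses of the $\eta_j$ are bounded. So a subsequence of $\eta_j-g_j\omega$ converges weakly to a closed current $T\in[\chi-\varepsilon\omega]$ with $T\geq(\cot\theta-\varepsilon)\omega$. In a local unitary frame, $\cC$ is defined by countably many affine inequalities with constant coefficients. Each passes to $T$ as an inequality of measures, and hence to $T_{\rm ac}$.
\end{proof}

\section{Regularization and harmonic measures}\label{sec:linear}

\subsection{Regularization by the heat flow}

The following lemma is an analogue of Demailly's regularization \cite{Dem}. For the link between the heat equation and Lelong numbers, see also Ni \cite{Ni}.

\begin{lemma}\label{lem:heat}
There is $C_0=C_0(M,\omega)>0$ with the following property. For each admissible current $S$, there are smooth closed forms $S_\tau$ in its class and uniformly bounded continuous functions $e_\tau$, $0<\tau\leq1$, such that
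\[
 S_\tau+e_\tau\omega\in\cC,\qquad \lim_{\tau\to0}e_\tau(x)=C_0\,\nu(S,x)\quad\text{for every }x\in M .
\]
\end{lemma}

\begin{proof}
Let $S_\tau=e^{-\tau\Delta_d}S$, where $\Delta_d$ is the Hodge Laplacian. As $\omega$ is K\"ahler, this is a smooth closed real $(1,1)$-form in the class of $S$. Let $k_\tau$ and $k^{1,1}_\tau$ be the heat kernels on functions and on $(1,1)$-forms. Let $\Pi_{xy}$ be parallel transport along a measurably chosen shortest geodesic from $y$ to $x$. The leading terms in the short time expansions of the two kernels differ only by the factor $\Pi_{xy}$ \cite[Theorems~2.26 and~2.30]{BGV}. Hence
\[
 |k^{1,1}_\tau(x,y)-k_\tau(x,y)\Pi_{xy}|\leq C\tau^{1-n}e^{-d(x,y)^2/4\tau}+C\tau .
\]

Now $k_\tau(x,\cdot)$ is a probability density, $\Pi_{xy}$ preserves the closed convex set $\cC$, and the singular part of $S$ is positive. So $\int_Mk_\tau(x,y)\Pi_{xy}S(y)\in\cC$. Let $\sigma$ be the trace measure of a positive current $S+C'\omega$. We conclude that $S_\tau+e_\tau\omega\in\cC$ for
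\begin{align*}
 e_\tau(x)&=C_1\tau^{1-n}\int_Me^{-d(x,y)^2/4\tau}\,d\sigma(y)+C_S\tau\\
 &=\frac{C_1}2\int_0^\infty\frac{\sigma(B(x,r\sqrt\tau))}{(r\sqrt\tau)^{2n-2}}\,r^{2n-1}e^{-r^2/4}\,dr+C_S\tau,
\end{align*}
where $C_1>0$ depends only on $(M,\omega)$. By Lelong's monotonicity formula in coordinate charts, $r^{2-2n}\sigma(B(x,r))$ is bounded uniformly in $x$ and $r$. As $r\to0$, it tends to a dimensional constant times $\nu(S,x)$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Null hyperplanes and harmonic measures}

From now on we assume \eqref{eq:semi}. In the bundle of complex hyperplanes $H\subset T_xM$, consider the compact set
\[
 \cN=\{H:Q(\chi|_H)=\theta\}.
\]
By \eqref{eq:polar}, $G_{n-1}(\chi)|_H\geq0$, with equality exactly when $H\in\cN$. So a prime divisor is destabilizing if and only if its tangent spaces at smooth points all belong to $\cN$.

For a real $(1,1)$-form $\gamma$ and any hyperplane $H$, set
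\[
 \Lambda\gamma(H)=-\frac{d}{ds}\Big|_{s=0}Q\bigl((\chi+s\gamma)|_H\bigr).
\]
By \eqref{eq:dQ}, this is the trace of $\gamma|_H$ in a Hermitian metric on $H$ which depends smoothly on $H$. Since $\cC$ is convex and contains $\chi$,
\begin{equation}\label{eq:support}
 \Lambda(A-\chi)\geq0\quad\text{on }\cN\qquad\text{whenever }A\in\cC .
\end{equation}
Put $L\phi=\Lambda(\ddb\phi)$ and $|\partial\phi|_H^2=\Lambda(\ii\,\partial\phi\wedge\overline{\partial\phi})$. We regard functions on $M$ as functions on $\cN$.

\begin{definition}
A finite positive measure $\mu$ on $\cN$ is \emph{harmonic} if $\int L\phi\,d\mu=0$ for all $\phi\in C^\infty(M)$.
\end{definition}

The name comes from Garnett's harmonic measures on foliations \cite{Gar}. The first half of the next proof is modelled on the cut-off theorems for pluriharmonic currents \cite{Bas}.

\begin{lemma}\label{lem:harm}
Let $Y\subsetneq M$ be an analytic subset containing no destabilizing prime divisor. Then a harmonic measure $\mu$ has no mass over $Y$.
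\end{lemma}

\begin{proof}
We first show that the part of $\mu$ over $Y$ is harmonic. Choose a quasi-plurisubharmonic function $\ell\leq0$, smooth off $Y$ and equal to $-\infty$ on $Y$ \cite[Lemma~2.1]{DP}. Let $\kappa$ be a smooth convex function with $\kappa=0$ on $(-\infty,-1]$ and $\kappa(0)=1$. The functions $h_j=\kappa(\ell/j)$ are smooth on $M$, take values in $[0,1]$, and tend pointwise to $\mathbf 1_{M\setminus Y}$. They satisfy $Lh_j\geq-C/j$. Since $\int Lh_j\,d\mu=\int L(h_j^2)\,d\mu=0$, we get
\[
 \int|Lh_j|\,d\mu\to0,\qquad \int|\partial h_j|_H^2\,d\mu=-\int h_jLh_j\,d\mu\to0 .
\]
Letting $j\to\infty$ in $\int L(h_j\phi)\,d\mu=0$ shows that $\mathbf 1_{M\setminus Y}\mu$ is harmonic. Hence so is $\mathbf 1_Y\mu$, and we may assume $\mu=\mathbf 1_Y\mu$.

By induction on $\dim Y$, there is no mass over $Y_{\rm sing}$. Let $f$ be a local holomorphic function vanishing on $Y$, and let $\zeta\geq0$ be a cut-off function supported in its domain. Then
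\[
 0=\int L(\zeta|f|^2)\,d\mu=\int\zeta\,|\partial f|_H^2\,d\mu .
\]
Thus $H\subset T_xY$ for $\mu$-almost every $H$. So $\mu$ is carried by the tangent spaces of those connected components $V$ of $Y_{\rm reg}$ which have dimension $n-1$.

On such a component, $L_V\phi(x)=L\phi(T_xV)$ is a second order elliptic operator with smooth coefficients. The projection of $\mu$ to $V$ annihilates $L_V\phi$ for all $\phi\in C_c^\infty(V)$. By elliptic regularity, it has a smooth density $g\geq0$ with $L_V^*g=0$. The prime divisor $\overline V$ is not destabilizing, so $T_xV\notin\cN$ on a nonempty open subset of $V$, and there $g=0$. The strong maximum principle gives $g\equiv0$.
\end{proof}

\section{Divisorial rigidity and the logarithmic subsolution}\label{sec:rigidity}

\subsection{The linearized inequality}

We now solve the linear problem by a separation argument of the kind introduced by Sullivan \cite{Sul} and Harvey--Lawson \cite{HL}. It is not assumed here that $D_1,\dots,D_N$ are all the destabilizing divisors; this will follow.

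\begin{proposition}\label{prop:linear}
There are distinct destabilizing prime divisors $D_1,\dots,D_N$, numbers $a_i\in\mathbb Q_{>0}$, and a smooth closed form $\gamma\in-\sum a_i\{D_i\}$ such that $\Lambda\gamma>0$ on $\cN$.
\end{proposition}

\begin{proof}
Let $T\in[\chi-\varepsilon\omega]$ be given by Proposition~\ref{prop:current}, and put $c=\varepsilon/C_0$. Let $D_1,\dots,D_N$ be the destabilizing prime divisors contained in the proper analytic set $E_c(T)$. Let $a_i\geq c$ be the generic Lelong number of $T$ along $D_i$. Then $S=T-\sum a_i[D_i]$ is admissible, because $S_{\rm ac}=T_{\rm ac}$. The analytic set $Y=E_c(S)\subset E_c(T)$ contains no $D_i$, and hence no destabilizing prime divisor.

Suppose that no smooth $\gamma\in-\sum a_i\{D_i\}$ has $\Lambda\gamma>0$ on $\cN$. Then the functions $\Lambda\gamma$ form an affine subspace of $C^0(\cN)$ which misses the open cone of positive functions. By the Hahn--Banach theorem, there is a probability measure $\mu$ on $\cN$ with $\int\Lambda\gamma\,d\mu\leq0$ for all these $\gamma$. Adding arbitrary multiples of $\ddb\phi$ to $\gamma$ shows that $\mu$ is harmonic.

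Take $\gamma=S_\tau+\varepsilon\omega-\chi$. Lemma~\ref{lem:heat} and \eqref{eq:support} give $\Lambda\gamma\geq(\varepsilon-e_\tau)\Lambda\omega$ on $\cN$. Integrating and letting $\tau\to0$, we obtain
\[
 0\geq\int\bigl(\varepsilon-C_0\,\nu(S,\cdot)\bigr)\Lambda\omega\,d\mu .
\]
The integrand is positive over $M\setminus Y$, and $\mu$ has no mass over $Y$ by Lemma~\ref{lem:harm}. This is a contradiction, so $\gamma$ exists. As $\cN$ is compact, a small perturbation makes the $a_i$ rational.
\end{proof}

\subsection{Negative definiteness}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Differentiating \eqref{eq:polar} on $H\in\cN$ gives
\[
 (n-1)\,G_{n-2}(\chi)\wedge\gamma\,\big|_H=\frac{R(\chi|_H)}{\sin\theta}\,\Lambda\gamma(H)\,\omega^{n-1}\big|_H .
\]
Take $\gamma$ from Proposition~\ref{prop:linear} and integrate over any destabilizing prime divisor $D$. This gives
\begin{equation}\label{eq:rows}
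 \sum_ja_j\,q(D_j,D)<0 .
\end{equation}
On the other hand, $q(D',D)\geq0$ for distinct prime divisors. Indeed, $D'\cdot D$ is an effective cycle, and $G_{n-2}(\chi)$ is nonnegative on $(n-2)$-planes by \eqref{eq:polar} and interlacing. So \eqref{eq:rows} forces $D$ to be one of the $D_j$.

Put $m_{ij}=a_ia_j\,q(D_i,D_j)$. As in Zariski's lemma, for $0\neq x\in\R^N$ we have
\[
 \sum_{i,j}m_{ij}x_ix_j=\sum_i\Bigl(\sum_jm_{ij}\Bigr)x_i^2-\sum_{i<j}m_{ij}(x_i-x_j)^2<0 .\qedhere
\]
\end{proof}

\subsection{The singular subsolution}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
At $s=0$, the function $Q((\chi+s\gamma)|_H)$ is at most $\theta$, and its $s$-derivative is negative wherever it equals $\theta$. By compactness, $\chi+s\gamma$ is a subsolution for small $s>0$.

The constant $f_s=\int_MG_n(\chi+s\gamma)/\int_M\omega^n$ tends to $0$ with $s$. So Theorem~\ref{thm:Lin} gives a subsolution $\widehat\chi\in[\chi+s\gamma]$ with $G_n(\widehat\chi)=f_s\omega^n$. By \eqref{eq:polar}, $|\sin(\theta-Q(\widehat\chi))|\leq|f_s|$, while $|\theta-Q(\widehat\chi)|\leq\theta<\pi$. Thus $Q(\widehat\chi)\to\theta$ uniformly as $s\to0$.

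Fix a small rational $s$ and replace $a_i$ by $sa_i$. Let $\sigma_i$ be a defining section of $\mathcal O(D_i)$, equipped with a smooth metric. By the Poincar\'e--Lelong formula and the $\partial\bar\partial$-lemma, we can take $\rho=\varphi+\frac1{2\pi}\sum a_i\log|\sigma_i|^2$ with $\varphi$ smooth.
\end{proof}

\section{Uniform estimates and the bounded solution}\label{sec:uniform}

Normalize $\rho\leq0$, and now write $\gamma=\widehat\chi-\chi$, so that $\ddb\rho=\gamma$ on $M\setminus Z$. Fix $\varepsilon_1>0$ such that $P(\chi+\gamma-2\varepsilon_1\omega)<\theta$.

\subsection{The approximating equations}

We use the rotation from \cite[Lemma~4.2]{FYZZ}. For small $t>0$, define real forms $\chi_t$ and $\omega_t$ by
\[
 \chi_t+\ii\omega_t=e^{\ii t}(\chi+\ii\omega),
\]
and replace $(\chi,\omega,\theta)$ by $(\chi_t,\omega_t,\theta+nt)$. The form $\omega_t$ is K\"ahler. Condition \eqref{eq:compat} says that $e^{-\ii\theta}\int_M(\chi+\ii\omega)^n$ is real, so it is preserved. Each angle $\theta_i$ of $\chi$ increases by $t$, so $\chi_t$ is a subsolution for the new data. Theorem~\ref{thm:Lin} with $f=0$, together with \eqref{eq:polar} and Lemma~\ref{lem:margin}, gives a smooth solution $u_t$ of the new equation \eqref{eq:LYZ} with $\sup_Mu_t=0$.

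Until the last subsection we work with the new data and omit $t$. Thus
\[
 \eta=\chi+\ddb u,\qquad Q(\eta)=\theta,\qquad \chi\in\cC,\qquad \chi+\gamma-2\varepsilon_1\omega\in\cC .
\]
The data converge smoothly as $t\to0$, and all constants below are independent of $t$. The quantities $\lambda_i,\theta_i,F_i$ refer to $\eta$. In a unitary frame diagonalizing $\eta$, we write $\cL\phi=\sum_iF_i\phi_{i\bar i}$.

\subsection{A weighted second order estimate}

We need the usual subsolution inequality (see \cite{Sze,CJY}), with its dependence on a parameter.

\begin{lemma}\label{lem:sub}
There are $c_1,C_1>0$ such that, for $0<s\leq1$, we have $\cL(s\rho-u)\geq c_1s$ at every point of $M\setminus Z$ where $\lambda_1\geq C_1/s$.
\end{lemma}

\begin{proof}
Let $A=\chi+s\gamma-s\varepsilon_1\omega$. By convexity, $A-s\varepsilon_1\omega\in\cC$. Since $A$ is bounded, this gives $P(A)\leq\theta-cs$ for some $c>0$. Let $H$ be spanned by the last $n-1$ vectors of the frame. If $\lambda_1\geq1/(cs)$, then
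\[
 Q(A|_H)\leq\theta-cs\leq\theta-\theta_1=Q(\eta|_H).
\]
By Lemma~\ref{lem:convex} and \eqref{eq:dQ}, $\sum_{i\geq2}F_i(A_{i\bar i}-\lambda_i)\geq0$. Since $\ddb(s\rho-u)=A-\eta+s\varepsilon_1\omega$, we obtain
\[
 \cL(s\rho-u)\geq s\varepsilon_1F_n+F_1(A_{1\bar1}-\lambda_1)\geq s\varepsilon_1F_n-C/\lambda_1 .
\]
Finally, $F_n=\sin^2\theta_n$ has a positive lower bound, because $\theta/n\leq\theta_n\leq\theta$.
\end{proof}

The singular weight below is Tsuji's device \cite{Tsu}. An estimate for the trace with one fixed weight is proved in \cite[Section~7]{FYZZ}. Using the largest eigenvalue shortens the computation.

\begin{proposition}\label{prop:C2}
There are $B,C\geq1$ such that, for every $p\geq B$, the function $h_p=e^{B\rho-pu}$ belongs to $C^2(M)$ and
\begin{equation}\label{eq:C2}
 (\lambda_1+K)\,h_p\leq Cp\,\max_Mh_p .
\end{equation}
\end{proposition}

\begin{proof}
The formula for $\rho$ shows that $h_p\in C^2(M)$ for large $B$. The left side of \eqref{eq:C2} is continuous and vanishes exactly on $Z$, so it has a maximum point $x_0\notin Z$. It suffices to prove $\lambda_1(x_0)\leq Cp$.

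Take normal holomorphic coordinates at $x_0$ which diagonalize $\eta(x_0)$, and put $w=\eta_{1\bar1}/\omega_{1\bar1}+K$. Then $1\leq w\leq\lambda_1+K$, and $w=\lambda_1+K$ at $x_0$. So $\log w+B\rho-pu$ has a local maximum at $x_0$, where we compute from now on. We may assume that $\lambda_1$ is so large that
\begin{equation}\label{eq:large}
 (\lambda_1-|\cot\theta|)F_1\geq\frac1w,\qquad \arccot\frac{\lambda_1}2<\pi-\theta .
\end{equation}

Let $X=\nabla_1\eta$. Since $d\eta=0$, we have $w_i=X_{i\bar1}$ and $w_{i\bar i}=\nabla_{\bar1}\nabla_1\eta_{i\bar i}+O(w)$. Differentiating $Q(\eta)=\theta$ once and twice by \eqref{eq:dQ} gives
\[
 \sum_iF_iX_{i\bar i}=0,\qquad
 \cL w\geq\sum_{i,j}(\lambda_i+\lambda_j)F_iF_j|X_{i\bar j}|^2-Cw .
\]
By \eqref{eq:large}, we can apply \eqref{eq:cot} to $(\lambda_1/2,\lambda_2,\dots,\lambda_n)$ and $x_i=F_iX_{i\bar i}$. This shows that the terms with $i=j$ add up to at least $\lambda_1F_1^2|w_1|^2$. The terms with $i\neq j$ are nonnegative, and we keep those with $j=1$. Since $\lambda_i\geq-|\cot\theta|$, we get
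\[
 \cL w+Cw\geq(\lambda_1-|\cot\theta|)F_1\sum_iF_i|w_i|^2\geq\frac1w\sum_iF_i|w_i|^2 .
\]
Thus $\cL\log w\geq-C_2$, with $C_2$ independent of $B$ and $p$.

Fix $B>C_2/c_1$ and put $s=B/p$. If $\lambda_1\geq C_1/s$, Lemma~\ref{lem:sub} gives
\[
 0\geq\cL\log w+p\,\cL(s\rho-u)\geq-C_2+c_1B>0,
\]
which is absurd. So $\lambda_1(x_0)\leq C_1p/B$.
\end{proof}

\subsection{The global $C^0$ estimate}

The idea of deducing a $C^0$ bound from a second order estimate by iteration is taken from Weinkove \cite{Wei}. Here it also removes the singular weight, because the coefficient of $\rho$ in $h_p$ does not grow with $p$.

\begin{proposition}\label{prop:C0}
There is a constant $C$ such that $-C\leq u\leq0$ on $M$.
\end{proposition}

\begin{proof}
Put $m_p=\max_Mh_p$. By \eqref{eq:C2},
\[
 \Delta_\omega h_p\geq h_p\,\Delta_\omega(B\rho-pu)\geq-Cp(\lambda_1+K)h_p\geq-Cp^2m_p
\]
on $M\setminus Z$, and hence on $M$. Apply the mean value inequality \cite[Theorem~9.20]{GT} on a small ball of radius $r$ about a maximum point of $h_p$. It gives $m_p\leq Cr^{-2n}\int h_p\,dV+Cr^2p^2m_p$. Taking $r$ to be a small multiple of $1/p$, we obtain
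\begin{equation}\label{eq:mean}
 m_p\leq Cp^{2n}\int_Mh_p\,dV\qquad(p\geq B).
\end{equation}

The function $\rho$ is quasi-plurisubharmonic, while $\ddb u\geq-C\omega$ and $\sup u=0$. By \cite[Proposition~2.1]{Tian}, there is a uniform $a\in(0,1)$ with $\int(e^{-aB\rho}+e^{-aBu})\,dV\leq C$. Now
\[
 h_B\leq m_B^{1-a}e^{-aBu},\qquad h_{(1+a)p}=h_p^{1+a}e^{-aB\rho}.
\]
Inserting these in \eqref{eq:mean} gives
\[
 m_B\leq C,\qquad m_{(1+a)p}\leq Cp^{2n}m_p^{1+a}.
\]
For $p_k=(1+a)^kB$, the second inequality reads
\[
 \frac{\log m_{p_{k+1}}}{p_{k+1}}\leq\frac{\log m_{p_k}}{p_k}+\frac{\log(Cp_k^{2n})}{p_{k+1}} .
\]
The last terms are summable in $k$. Hence $B\rho/p_k-u\leq p_k^{-1}\log m_{p_k}\leq C$ for all $k$. Letting $k\to\infty$ gives $u\geq-C$ on $M\setminus Z$, and by continuity on $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:C0}, the $u_t$ are uniformly bounded on $M$, and we know that $\ddb u_t\geq-C\omega$. By \eqref{eq:C2} with $p=B$, the forms $\ddb u_t$ are uniformly bounded on compact subsets of $M\setminus Z$. Written in terms of $\cot Q$, the equations are concave and uniformly elliptic there. For such equations, bounds on $u_t$ and $\ddb u_t$ give interior $C^{2,\alpha}$ bounds, by the complex Evans--Krylov theorem \cite{TWWY}. The Schauder estimates then bound all derivatives.

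So along some sequence $t\to0$, the $u_t$ converge in $L^1(M)$ and in $C^\infty_{\rm loc}(M\setminus Z)$ to a bounded quasi-plurisubharmonic function $u$. It satisfies $\sup_Mu=0$ by Hartogs' lemma. Passing to the limit gives $\chi+\ddb u\geq\cot\theta\,\omega$ on $M$ and \eqref{eq:LYZ} on $M\setminus Z$.

Finally, $G_n(\chi+\ddb u)$ is a linear combination of the measures $(\chi-\cot\theta\,\omega+\ddb u)^k\wedge\omega^{n-k}$. Since $u$ is bounded, these have no mass on the pluripolar set $Z$ \cite{BT}. Therefore $G_n(\chi+\ddb u)=0$ on $M$.\qed

\end{document}
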